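\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Persuasion without Commitment: a Folk Theorem for Many States and Actions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A sender generates information at a bounded rate, a receiver may act at any time, both pay while information flows, and neither can commit. For two states and two actions, \citet{CKM} prove a folk theorem as the cost vanishes. I determine the sender's limit payoffs in Markov equilibrium for any finite numbers of states and actions. Apart from immediate action, they are the values of the obedient outcomes that she cannot improve by reweighting their posteriors and revealing the rest. They always include the commitment value and the full-revelation value, but with three actions they need not include everything in between. The equilibria satisfy the refinement of Che et al.\ outside a vanishing strip of beliefs, and everywhere in two leading cases. I also find the limit payoffs of history-dependent equilibria, which disproves a conjecture of those authors.
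\end{abstract}

\section{Introduction}

Evidence takes time to produce and to absorb. A firm seeking approval for a drug runs its trials one after another. The regulator may reject, approve, or approve with restrictions, and may decide before the trials are over. The firm cannot bind itself to future trials. How much of what it could achieve with commitment, as in \citet[henceforth KG]{KG}, remains within reach?

\citet[henceforth CKM]{CKM} answer this question when there are two states and two actions and the sender always wants the same action. Their sender runs Poisson experiments, and both players pay a flow cost while she does so. As the cost vanishes, Markov perfect equilibria deliver every sender payoff between full revelation and the KG value. CKM leave two matters open. For more than two states they have no characterization, and they suggest that any experiment that benefits both players can be approximated. For history-dependent strategies, they conjecture that no new payoffs appear when the prior favors the sender. This paper takes up both.

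\paragraph*{Which payoffs survive?}
I allow any finite sets of states and actions, state-dependent preferences for the sender, and any ratio between the players' costs. Call an obedient outcome \emph{supported} if the sender cannot gain by changing the weights on its posteriors and fully revealing the remaining probability. Every limit of Markov equilibria in which the receiver listens is supported (Theorem \ref{thm:nec}). Conversely, the sender's payoff from every supported outcome is approached in Markov equilibrium (Theorem \ref{thm:folk}).

Hence the KG value and full revelation can always be approached. With two actions and CKM's sender preferences, so can every payoff between them, for any number of states. With three actions the set of limit payoffs can have a gap (Theorem \ref{thm:gap}), so the literal extension of CKM's theorem is false.

CKM also impose a refinement on what the sender does at beliefs where the receiver is about to act. My equilibria satisfy it outside a strip along the boundary of the belief simplex, whose width is of the order of the cost. They satisfy it everywhere if the receiver's cost is small relative to the sender's. They also do so, for any cost ratio, if there are two states and the payoff exceeds that of full revelation, a case that contains CKM's theorem in its limit form. In the remaining cases I have not obtained the refinement inside the strip.

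\paragraph*{Does history dependence add anything?}
It does. Theorem \ref{thm:spe} identifies the limit set of payoff vectors. In CKM's own model with a favorable prior, this set is a triangle, and the segment that they conjecture is only one of its sides.

\paragraph*{Related literature.}
The model, the stationary experiment, and the idea that the receiver's expectations discipline the sender all come from CKM. Their technology builds on \citet{CM}. CKM solve the sender's problem in closed form. I leave it unsolved, and shape the set of stopping beliefs so that every solution is worth listening to. Their closed-form equilibria enter only in the proof of Theorem \ref{thm:folk}(c).

\citet{BC}, \citet{HO} and \citet{ES} study gradual persuasion with two states and other timing assumptions. \citet{KS} and \citet{KSZ} allow many states and show that commitment can be dispensed with, but their sender faces no bound on the flow of information. Supporting hyperplanes are a standard tool in persuasion \citep{DM}, and concavification over a restricted set of posteriors appears in \citet{LN}. The punishments behind Theorem \ref{thm:spe} follow the logic of \citet{Abreu}.

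Section \ref{sec:model} sets out the model and Section \ref{sec:ill} gives the three-action example. Section \ref{sec:eq} states the characterization, Section \ref{sec:dyn} constructs the equilibria, and Section \ref{sec:end} lists what remains open.

\section{Model}\label{sec:model}

A sender (she) faces a receiver (he). There are $n$ states $\omega\in\Omega$, and the common prior $p_0\in\Delta:=\Delta(\Omega)$ has full support. The receiver takes one action from a finite set $A$, $|A|\ge2$. He gets $u(a,\omega)$ and she gets $v(a,\omega)$. Both get $0$ if he never acts. For $z\in\R^\Omega_+$ write $u(a,z):=\sum_\omega z_\omega u(a,\omega)$, and likewise $v(a,z)$. All norms and distances are $\ell_1$, and $e_\omega$ is the belief concentrated on $\omega$. I maintain two assumptions.
\begin{itemize}
\item[(A1)] Each action is the unique best reply at some belief. The best reply $a_\omega$ at each $e_\omega$ is unique.
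\item[(A2)] $u>0$, $v\ge0$, and $v(a,\cdot)>0$ for all but at most one action.
\end{itemize}
Assumption (A2) only ensures that nobody wants the game to last forever. Put $\cU(p):=\max_a u(a,p)$, $\bar v:=\max v$, and $f_\omega:=v(a_\omega,\omega)$. Full revelation gives the sender $f\cdot p_0$.

A \emph{two-action problem} has $A=\{\ell,r\}$, $v(\ell,\cdot)=0$ and $v(r,\cdot)=\bar v$. CKM study the two-action problem with $n=2$, up to a constant added to $u$.

\paragraph*{Static benchmark.}
An \emph{outcome} is a family $x=(x_a)_{a\in A}$ in $\R_+^\Omega$ with $\sum_a x_a=p_0$. Here $x_{a\omega}$ is the probability that the state is $\omega$ and the action is $a$. The outcome is \emph{obedient} if $u(a,x_a)\ge u(b,x_a)$ for all $a,b$. Its payoffs are $v(x):=\sum_a v(a,x_a)$ and $u(x):=\sum_a u(a,x_a)$. The KG value is the maximum of $v(x)$ over obedient outcomes.

\paragraph*{Dynamic model.}
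Time is continuous. At each instant the sender either passes or runs a public flow experiment, and the receiver either waits or acts, which ends the game. While she experiments, she pays $c$ and he pays $kc$ per unit of time. The ratio $k>0$ is fixed and $c\to0$.

\paragraph*{Feasible experiments.}
A Poisson signal with state-contingent rates $(\mu_\omega)$ uses capacity $\max_\omega\mu_\omega-\min_\omega\mu_\omega$, computed over the states that are still possible. The sender has total capacity $\lambda$. In terms of beliefs, let
\[
d(p,q):=\max_{\omega:p_\omega>0}\frac{q_\omega}{p_\omega}-\min_{\omega:p_\omega>0}\frac{q_\omega}{p_\omega},
\]
with $d(p,q):=\infty$ if $q$ charges a state that $p$ does not. A \emph{flow experiment} at $p$ is a measure $\gamma$ on $\Delta$ with $\int d(p,q)\gamma(dq)\le\lambda$. The belief jumps to $q$ at rate $\gamma(dq)$, and otherwise drifts with velocity $\beta:=-\int(q-p)\gamma(dq)$. For $n=2$ we have $d(p,q)=|q-p|/(p(1-p))$ in scalar notation. This is CKM's technology, except that I allow a continuum of signals.

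\begin{lem}\label{lem:stat}
Let $p=z_0+\dots+z_m$ with $z_j\in\R_+^\Omega$. There is a \emph{stationary} experiment that holds the belief at $p$ until a signal arrives, and then moves it to $z_j/|z_j|$ with probability $|z_j|$. Its expected duration is at most
\[
\frac1\lambda\min\Big\{n,\ 2\sum_{\omega:p_\omega>0}\frac{p_\omega-z_{0\omega}}{p_\omega}\Big\}.
\]
\end{lem}
\begin{proof}
Send signal $j$ at rate $\nu z_{j\omega}/p_\omega$ in state $\omega$. The total rate is $\nu$ in every state, so there is no drift. Signal $j$ uses capacity at most $\nu\sum_\omega z_{j\omega}/p_\omega$. Signal $0$ also uses at most $\nu\sum_\omega(p_\omega-z_{0\omega})/p_\omega$. Sum over $j$ and choose $\nu$ to exhaust the capacity.
\end{proof}

\paragraph*{Solution concept.}
A Markov strategy for the receiver specifies a Borel set of beliefs at which he stops, and an action at each. A Markov strategy for the sender assigns a flow experiment or a pass to each belief, measurably. Her law of motion may have several solutions, so, as in CKM, a selection is part of the strategy: it names a strong Markov family of solutions. Let $V(p)$ and $U(p)$ be the sender's and the receiver's payoffs from belief $p$. The \emph{instantaneous payoff} of a flow experiment with finite total rate is
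\[
\Pi(p,\gamma):=\int[V(q)-V(p)]\gamma(dq)+\limsup_{s\downarrow0}\frac{V(p+s\beta)-V(p)}{s}-c,
\]
and that of passing is $0$.\footnote{This is the expression that CKM verify in their Appendix C.2. Their Definition 1 omits the drift term, which vanishes where $V$ is locally constant. With more actions a stopping belief may be isolated, so I keep the term.}

\begin{defn}
A profile of Markov strategies is a \emph{Markov equilibrium} if, from every belief, (i) the sender cannot gain by another Markov strategy and (ii) the receiver cannot gain by another stopping rule or action. It satisfies the \emph{refinement} at $p$ if (iii) either the receiver waits at $p$ or the sender's choice maximizes her instantaneous payoff. It is an \emph{MPE} if it satisfies the refinement at every belief.
\end{defn}

\section{Illustration: \emph{A Gap in the Folk Theorem}}\label{sec:ill}

Let the states be $L$ and $R$, and identify a belief with the probability of $R$. The actions $\ell,m,r$ give the receiver $(4,1)$, $(3,3)$ and $(1,4)$ in the two states, so $m$ is a best reply on $[1/3,2/3]$. The sender gets $2$ from $m$ and $1$ otherwise. Let $p_0=1/6$. Full revelation gives her $1$, and the KG value is $3/2$.

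\begin{thm}[Payoff gap]\label{thm:gap}
In this example, every Markov equilibrium gives the sender at most $1$ or at least $5/4-2c/\lambda$. Every payoff in $[5/4,3/2]$ is a limit of MPE payoffs as $c\to0$.
\end{thm}
\begin{proof}
If the receiver stops at $p_0$, or takes $m$ at no belief, the sender gets at most $1$. Otherwise he waits at $p_0$ and takes $m$ at some $q\le2/3$. By Lemma \ref{lem:stat} she can split $p_0$ into $0$ and $q$, which earns at least $1+p_0/q-2c/\lambda\ge5/4-2c/\lambda$. The second claim is Theorem \ref{thm:folk}(c) below, applied to these splits.
\end{proof}

For instance, take the experiment that reveals the state with probability $3/4$ and follows the KG solution otherwise. It strictly benefits both players and gives the sender $9/8$, so no Markov equilibrium comes near it. Once the receiver is willing to take $m$ somewhere, he cannot control how often she leads him there. The next section shows that this is the only restriction on her payoff.

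\section{Persuasion Equilibria}\label{sec:eq}

A \emph{reweighting} of an outcome $x$ is an outcome $y$ in which each $y_a$ lies in the convex cone generated by $x_a$ and the beliefs $e_\omega$ with $a_\omega=a$.

\begin{defn}
An obedient outcome $x$ is \emph{supported} if there is $h\in\R^\Omega$ with
\begin{equation}\label{eq:supp}
h\ge f\qquad\text{and}\qquad h\cdot x_a=v(a,x_a)\quad\text{for all }a.
\end{equation}
It is \emph{rigid} if $v(y)<v(x)$ for every reweighting $y\ne x$.
\end{defn}

Condition \eqref{eq:supp} gives $v(y)\le h\cdot p_0=v(x)$ for every reweighting $y$, and the converse is linear programming duality. Full revelation is supported and rigid. A KG solution is supported, and it is rigid if it is unique.

\begin{thm}[Folk theorem]\label{thm:folk}
Let $x$ be supported and let $\eps>0$. For every $k>0$ and all sufficiently small $c$, there is a Markov equilibrium in which the sender's payoff is within $\eps$ of $v(x)$. If $x$ is rigid, then also the outcome is within $\eps$ of $x$ and the receiver's payoff is within $\eps$ of $u(x)$. The equilibrium can be chosen as follows.
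\begin{itemize}
\item[(a)] It satisfies the refinement at every belief that has no coordinate in $(0,Mc]$, where $M$ does not depend on $c$.
\item[(b)] It is an MPE if $k\le k_0$, where $k_0>0$ depends on $x$ and $\eps$.
\item[(c)] It is an MPE, whatever $k$, if $n=2$ and $v(x)>f\cdot p_0$.
\end{itemize}
\end{thm}

Section \ref{sec:dyn} proves parts (a) and (b), and Appendix \ref{app:two} proves part (c). The converse does not use the refinement.

\begin{thm}\label{thm:nec}
Take Markov equilibria with $c\to0$ in which the receiver waits at $p_0$. Then both players' expected costs tend to $0$, and every limit point of the outcomes is supported.
\end{thm}
\begin{proof}
Fix one equilibrium, with stopping set $S$, action $a(q)$ at $q\in S$, and stopping time $\tau$. Each $a(q)$ is a best reply, and $S$ contains every $e_\omega$. Since $U\ge\min u$ everywhere,
\[
\mathbb{P}(t<\tau<\infty)\max u\ \ge\ \mathbb{P}(\tau>t)\min u\qquad\text{for all }t.
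\]
Hence $\tau<\infty$ almost surely, and the equilibrium has an obedient outcome $x$.

Consider the concave envelope of $v(a(q),q)$ over $q\in S$. It is finite on $\Delta$, so it has a supporting hyperplane $h$ at the interior point $p_0$. Then $h\cdot q\ge v(a(q),q)$ on $S$. In particular $h\ge f$ and $h\cdot x_a\ge v(a,x_a)$. The receiver waits as long as the belief stays at $p_0$, so by Lemma \ref{lem:stat} the sender can carry out any finite split into points of $S$. Thus $V(p_0)\ge h\cdot p_0-nc/\lambda$. With $C$ her expected cost, this reads
\[
C+\sum_a\big[h\cdot x_a-v(a,x_a)\big]\le nc/\lambda,
\]
and every term on the left is nonnegative. The vectors $h$ are bounded, because $h\ge0$ and $h\cdot p_0\le\bar v$. Let $c\to0$.
\end{proof}

Without the refinement, it is always an equilibrium for the sender to pass and the receiver to act at once. The two theorems therefore give an exact description.

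\begin{cor}\label{cor:general}
The set of limits of the sender's Markov equilibrium payoffs is
\[
\{v(x):x\text{ supported}\}\ \cup\ \{v(a,p_0):a\text{ is a best reply at }p_0\}.
\]
The first set has minimum $f\cdot p_0$, and its maximum is the KG value.
\end{cor}

\begin{cor}\label{cor:two}
In a two-action problem with any number of states, the limits of Markov equilibrium outcomes are immediate action and the obedient outcomes in which $r$ is taken for sure in every state with $a_\omega=r$. Every sender payoff, and every receiver payoff, between the KG solution and full revelation is such a limit.
\end{cor}
\begin{proof}
Let $G:=\{\omega:a_\omega=r\}$. If $x$ is supported, then $h\ge\bar v$ on $G$, $h\ge0$ and $h\cdot x_\ell=0$. So $x_\ell$ vanishes on $G$. Conversely, if $x_\ell$ vanishes on $G$, take $h=\bar v|x_r|/p_0(G)$ on $G$ and $h=0$ elsewhere. Such an $x$ is rigid: a reweighting can only scale down $x_r$ outside $G$, which hurts the sender. These outcomes form a convex set that contains full revelation and the KG solution.
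\end{proof}

For $n=2$ this shows that Corollary 1 of CKM, which concerns equilibria with an interval as waiting region, describes all MPE.

Now let strategies depend on history. To keep the continuous-time game well defined, I let them depend on the belief and on a public \emph{mode} from a finite set. The mode may change when a signal arrives, when the belief enters a closed set, when the receiver fails to act, or when the sender first departs from her prescribed experiment. Uninformative signals, which use no capacity, are allowed. Conditions (i) and (ii) are required in every mode against arbitrary deviations. Let $\underline v(p)$ be the sender's payoff from the best reply at $p$ that is worst for her.

\begin{thm}\label{thm:spe}
Suppose $\underline v(p_0)\neq f\cdot p_0$. The limits of history-dependent equilibrium payoffs are exactly the pairs $(V,U)=(v(x)-m,\ u(x)-km)$ with $x$ obedient, $m\ge0$, and
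\begin{equation}\label{eq:IR}
V\ge\min\{\underline v(p_0),\ f\cdot p_0\},\qquad U\ge\cU(p_0).
\end{equation}
The set is unchanged by imposing the refinement in every mode if, for small $c$, some MPE has the receiver act at once at every belief. Every two-action problem has such an MPE.
\end{thm}

The proof is in Appendix \ref{app:spe}. The number $m$ measures time wasted on needlessly slow experiments. The theorem covers every obedient outcome that benefits both players, as CKM suggested, although Theorem \ref{thm:gap} shows that Markov strategies do not suffice for this.

\begin{cor}\label{cor:conj}
In CKM's model, let $r$ be the unique best reply at the prior, let $p_0$ denote the probability of the state that favors $r$, and let $u^*$ be the receiver's payoff under full revelation. The limit set of history-dependent equilibrium payoffs, with the refinement, is the triangle with vertices
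\[
(\bar v,\ \cU(p_0)),\qquad(p_0\bar v,\ u^*),\qquad(p_0\bar v,\ \cU(p_0)).
\]
\end{cor}
\begin{proof}
The first two vertices span the Pareto frontier, and its points are obedient outcomes. The frontier slopes downward, so \eqref{eq:IR} confines payoffs to the triangle. Each point of the triangle is a frontier point minus some $(m,km)$.
\end{proof}

CKM conjecture in their Section 6 that this set is the frontier alone. So they are right about each player's range of payoffs, but not about payoff vectors. Wasted time is not needed for a counterexample. Let $p_0=3/4$ and $\bar v=1$, and let the receiver gain $1$ from matching the state. Recommend $r$ with probability $0.9$ in the state that favors it and $0.5$ in the other. The sender gets $0.8$, and the receiver matches the state with probability $0.8$, so \eqref{eq:IR} holds. On the frontier he would match it with probability $0.95$.

\section{Persuasion Dynamics}\label{sec:dyn}

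This section proves Theorem \ref{thm:folk}(a) and (b). I choose a set of beliefs at which the receiver may stop, and let the sender reach it as she likes. The difficulty is that she may spend his time on an unlikely state that matters more to her than to him. The set is shaped to prevent this.

\subsection{Stopping Beliefs}

Fix a supported $x$ and a small $\delta>0$. By (A1), choose a belief $q_a^*$ at which $a$ is the unique best reply. If $x_a\ne0$, put
\[
q_a^\delta:=(1-\delta)x_a/|x_a|+\delta q_a^*.
\]
Let $K_a$ be the convex cone generated by $q_a^\delta$, if it is defined, and by the $e_\omega$ with $a_\omega=a$. If there are no generators, $K_a=\{0\}$. Action $a$ is the unique best reply on $K_a\setminus\{0\}$. For $\rho\in(0,\delta)$ and $z\in\R_+^\Omega$ define
\[
\psi_a(z):=\rho\sum_\omega\sqrt{z_\omega|z|}-\operatorname{dist}(z,K_a),\qquad C_a:=\{\psi_a\ge0\},\qquad Z_a:=C_a\cap\Delta.
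\]
The function $\psi_a$ is continuous, concave and homogeneous of degree one, so $C_a$ is a closed convex cone. The set $Z_a$ contains every belief within $\rho$ of $K_a$, and it lies within $\rho\sqrt n$ of $K_a$. Hence we can fix $\rho$ so small that, for some $\kappa>0$,
\begin{equation}\label{eq:margin}
u(b,q)-u(a,q)\ge\kappa\qquad\text{for all }q\in Z_b\text{ and }a\ne b.
\end{equation}
Let $Z:=\bigcup_aZ_a$, and let $g(q):=v(a,q)$ on $Z_a$. For $y\in\R_+^\Omega$ let
\[
\overline V(y):=\max\Big\{\sum_av(a,z_a):z_a\in C_a,\ \sum_az_a=y\Big\}.
\]
This function is homogeneous, and it is upper semicontinuous by compactness. It is nondecreasing, since $v\ge0$ and $Z$ contains every $e_\omega$. If $y'\to y$, then for each $\alpha<1$ eventually $y'\ge\alpha y$, so it is lower semicontinuous as well. Let $\phi$ be its modulus of continuity on $\{|y|\le1\}$.

Finally, I specify an open set $N$ on which the receiver refuses to listen. For part (a), put $\theta:=2kc/(\lambda\kappa)$ and
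\[
N:=\{p\in\Delta:\ \psi_a(p)>0\text{ for some }a,\text{ and }0<p_\omega<\theta\text{ for some }\omega\}.
\]
For part (b), put $N:=\emptyset$ and $k_0:=\kappa/\bar v$.

\subsection{Equilibrium Construction}

\paragraph*{The sender's problem.}
A \emph{plan} from $p$ consists of a feasible belief process $X$ with $X_0=p$ and a finite, possibly randomized, stopping time $\tau$, such that $X_t\notin N$ for $t<\tau$ and $X_\tau\in Z$. Let
\[
V(p):=\sup_{\text{plans from }p}\E[g(X_\tau)-c\tau],\qquad S:=\{p\in Z:V(p)=g(p)\}.
\]
Note that $N\subset S$. The next lemma is proved in Appendix \ref{app:exist}.

\begin{lem}\label{lem:exist}
Let $Z\subset\Delta$ be compact, let $g$ be continuous on $Z$, and let $N\subset Z$ be open in $\Delta$. On the convex hull of $Z$, the function $V$ obeys the dynamic programming principle. There is a Markov strategy that passes exactly on $S$ and that, when run until the belief enters $S$, is an optimal plan from every belief.
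\end{lem}

Let the sender use this strategy. Let the receiver take the unique best reply on $S$ and wait elsewhere.

We have $V\ge0$ for small $c$. This is clear on $Z$. By (A2), all states with $f_\omega=0$ have the same best reply, so a belief outside $Z$ puts probability at least $\rho$ on states with $f_\omega>0$. Revealing the state then yields at least $f\cdot p-nc/\lambda>0$. So the sender never gains by passing forever. Any other deviation with finite expected cost is a plan, once periods of passing are deleted. This proves (i).

\paragraph*{The receiver's incentives.}
Fix $p\notin S$ and a best reply $a$ at $p$. For the equilibrium plan from $p$, put
\[
z_b:=\E[X_\tau\mathbf 1_{\{X_\tau\in Z_b\}}]\in C_b,\qquad\pi:=1-|z_a|,\qquad T:=\E\tau .
\]
Thus $\pi$ is the probability that listening changes the receiver's action. By \eqref{eq:margin} and the martingale property, $U(p)-\cU(p)\ge\kappa\pi-kcT$. I show that
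\begin{equation}\label{eq:goal}
kcT\le\kappa\pi .
\end{equation}
The stationary experiment for the split $p=\sum_bz_b$ is a plan with the same gross payoff, so it cannot be faster. By Lemma \ref{lem:stat},
\begin{equation}\label{eq:time}
T\le\frac n\lambda\qquad\text{and}\qquad T\le\frac{2\pi}{\lambda\min\{p_\omega:p_\omega>0\}} .
\end{equation}
The second bound is useless when some state is very unlikely. The square roots in $\psi_a$ deal with this case.

\begin{lem}\label{lem:barrier}
For every $\alpha>0$ there is $\bar c>0$, independent of $p$, such that $cT\le\alpha\pi$ whenever $c<\bar c$ and $\psi_a(p)\le0$.
\end{lem}
\begin{proof}
If $\pi\ge1/2$, use the first bound in \eqref{eq:time}. So let $0\le\pi<1/2$. Write $z:=z_a$ and $w:=p-z$, so that $|w|=\pi$. Fix $\eta\in(0,\rho^2/8]$. Let $w'$ be the restriction of $w$ to the states with $p_\omega<\eta$. For these states,
\begin{equation}\label{eq:sqrt}
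\sqrt{p_\omega}-\sqrt{z_\omega}\ge w_\omega/(2\sqrt\eta).
\end{equation}

First, these states make up little of $w$. The distance to $K_a$ is $1$-Lipschitz and $|z|\le1$, so
\[
0\le\psi_a(z)-\psi_a(p)\le\pi-\rho\sum_\omega\big(\sqrt{p_\omega}-\sqrt{z_\omega}\big)\le\pi-\frac{\rho|w'|}{2\sqrt\eta}.
\]
Hence $|w'|\le2\pi\sqrt\eta/\rho$.

Second, they can be pooled with action $a$. By \eqref{eq:sqrt} and $|z|\ge1/2$,
\[
\psi_a(z+w')-\psi_a(z)\ge\Big(\frac{\rho}{2\sqrt{2\eta}}-1\Big)|w'|\ge0 .
\]
So $z+w'\in C_a$.

Now split $p$ into $z+w'$ and the pieces that attain $\overline V(w-w')$. The vector $w-w'$ charges only states with $p_\omega\ge\eta$, so by Lemma \ref{lem:stat} this takes expected time at most $2\pi/(\lambda\eta)$. Its gross payoff is at least
\[
v(a,z)+\overline V(w-w')\ \ge\ v(a,z)+\overline V(w)-\pi\,\phi(2\sqrt\eta/\rho),
\]
by homogeneity. The gross payoff of the equilibrium plan is at most $v(a,z)+\overline V(w)$. Since that plan is optimal,
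\[
cT\le\pi\Big[\phi(2\sqrt\eta/\rho)+\frac{2c}{\lambda\eta}\Big].
\]
Choose $\eta$ small, and then $c$.
\end{proof}

If $\psi_a(p)\le0$, Lemma \ref{lem:barrier} with $\alpha=\kappa/k$ gives \eqref{eq:goal}. Suppose instead that $\psi_a(p)>0$.
\begin{itemize}
\item In part (a), $p\notin N$ implies that every positive coordinate of $p$ is at least $\theta$. Then \eqref{eq:time} gives \eqref{eq:goal}.
\item In part (b), the sender could stop at $p$. So $v(a,p)\le V(p)\le v(a,p)+\bar v\pi-cT$. Hence $cT\le\bar v\pi$, and $k\le k_0$ gives \eqref{eq:goal}.
\end{itemize}
Thus $U\ge\cU$ everywhere. By the Markov property, $U(X_{t\wedge\tau})-kc(t\wedge\tau)$ is a martingale, and no information arrives after $\tau$. By optional stopping, no other rule gives the receiver more. This proves (ii).

\paragraph*{The refinement.}
Take $p\in S$, and in part (a) suppose that $p$ has no coordinate in $(0,\theta]$. Let $\gamma$ be a nonzero flow experiment at $p$ with finite total rate. Fix $\alpha\in(0,1)$, and let $\gamma':=\alpha\gamma$ have drift $\beta'$ and total rate $\nu$. Run $\gamma'$ with its targets and rates held fixed. Before the first jump, the belief at time $t$ is $p+s\beta'$ with $s=(e^{\nu t}-1)/\nu$. For small $t$ this path avoids $N$, and $\gamma'$ stays within capacity along it. Continue optimally after time $t$ or the first jump, whichever comes first. This plan earns at most $V(p)$, which rearranges to
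\[
\int[V(q)-V(p)]\gamma'(dq)+\frac{V(p+s\beta')-V(p)}s-c\le0 .
\]
Letting $s\downarrow0$ and then $\alpha\uparrow1$ gives $\Pi(p,\gamma)\le0$. So passing satisfies (iii), and we may take $M=2k/(\lambda\kappa)$.

\paragraph*{Payoffs.}
Let $\underline p$ be the smallest coordinate of $p_0$. For small $c$ we have $p_0\notin N$. The vectors
\begin{equation}\label{eq:perturb}
\frac{|x_a|\,q_a^\delta}{1+\delta/\underline p},\qquad x_a\neq0,
\end{equation}
sum to at most $p_0$ in every coordinate. The sender can split $p_0$ into these vectors and reveal the remainder. Hence $V(p_0)\ge v(x)-O(\delta)-nc/\lambda$. By \eqref{eq:time}, both players' expected costs are $O(c)$.

The equilibrium outcome $y$ has $y_a\in C_a$ for all $a$. So every limit point of $y$, as $\delta$ and $c$ tend to $0$, is a reweighting of $x$ worth at least $v(x)$ to the sender. As $x$ is supported, it is worth exactly $v(x)$. If $x$ is rigid, it equals $x$. This argument does not involve $k$, so $\delta$, $\rho$ and $\kappa$ can be chosen given only $x$ and $\eps$. Parts (a) and (b) of Theorem \ref{thm:folk} follow.\hfill$\square$

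\section{Concluding Discussions}\label{sec:end}

\paragraph*{The refinement near the boundary.}
The refinement can fail only at beliefs that give some state a positive probability of order $c$. There the sender may want to pursue that state when the receiver does not. The refinement would then require him to be exactly indifferent at the edge of the waiting region. CKM find that edge explicitly in one dimension. I do not know whether Theorem \ref{thm:folk} holds with MPE for $n\ge3$ and arbitrary $k$. For $n=2$, only the full-revelation payoff is left uncovered. Theorems \ref{thm:gap} and \ref{thm:nec} apply to MPE in any case.

\paragraph*{Outcomes that are not rigid.}
When the sender is indifferent among reweightings, her choice turns on differences in duration. Theorem \ref{thm:folk} then fixes her payoff but not the receiver's. This does not arise in two-action problems. In general, the set of Markov payoff vectors may depend on the details of the technology.

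\appendix

\section{Optimal Markov Strategies}\label{app:exist}

This appendix proves Lemma \ref{lem:exist} by the selection method of \citet{Krylov}.

\paragraph*{Compactness.}
Hold $X$ constant after $\tau$. View a plan as a law of $(X,\tau)$ on the product of the Skorokhod space and $[0,\infty)$, with the filtration $(\mathcal F_t)$ generated by $X_t$ and $t\wedge\tau$. Feasibility means that $X$ is a martingale of finite variation and
\begin{equation}\label{eq:cap}
\E\Big[\sum_{s<r\le t}d(X_{r-},X_r)\,\Big|\,\mathcal F_s\Big]\le\lambda(t-s)\qquad\text{for all }s<t.
\end{equation}
Indeed, \eqref{eq:cap} says that the compensator of the jumps is $\gamma_t(dq)\,dt$ for flow experiments $\gamma_t$, and a martingale of finite variation is the compensated sum of its jumps.

Since $|q-p|\le d(p,q)$, the expected variation of $X$ over an interval of length $t$ that starts at a stopping time is at most $2\lambda t$. By the criterion of \citet{Aldous}, the plans with $\E\tau\le K$, from all starting points, form a tight family. This family is closed, for the following reasons.
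\begin{itemize}
\item The martingale property passes to limits because $X$ is bounded.
\item The variation bound and \eqref{eq:cap} pass to limits because total variation and $d$ are lower semicontinuous.
\item The set $N$ is open and $Z$ is closed, and $X_\tau$ is a continuous function on pairs with $X$ constant after $\tau$.
\end{itemize}
The objective is upper semicontinuous. Lemma \ref{lem:stat}, or immediate stopping on $N$, bounds $V$ from below, so nearly optimal plans satisfy $\E\tau\le K$ for a common $K$. Hence $V$ is upper semicontinuous, and the optimal plans from $p$ form a nonempty compact set that depends measurably on $p$.

\paragraph*{Selection.}
Conditioning a plan on the history at a stopping time $\sigma\le\tau$ gives, almost surely, a plan from $X_\sigma$. Replacing the continuation at $\sigma$ by measurably chosen plans gives a plan. The dynamic programming principle follows, and the family of optimal plans is stable under both operations.

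Krylov's argument uses only compactness, measurability and these two stability properties. It shows that they are inherited by the subfamily that maximizes the expectation of an upper semicontinuous additive functional \citep[Section 12.2]{SV}. Apply it first to $-\tau$. Then apply it in turn to $\int_0^\infty e^{-rt}\varphi(X_t)\,dt$, for all rational $r>0$ and all $\varphi$ in a countable dense subset of $C(\Delta)$. The surviving plans from $p$ have the same one-dimensional distributions of $X$. By conditioning, they have the same law of $X$, and these laws form a strong Markov family.

Because $\E\tau$ was minimized first, $\tau=0$ from every point of $S$. Conditioning at $\tau$ shows that $X_\tau\in S$. If $X$ visited $S$ before $\tau$ with positive probability, the optional section theorem would give a stopping time at which it does so. Conditioning there would give a contradiction. So $\tau$ is the first entry time of $S$.

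\paragraph*{Feedback form.}
By \eqref{eq:cap}, the compensator of the jumps is absolutely continuous in time, so the selected family is a Hunt process. For a Hunt process, such a compensator can be written as $\gamma(X_t,dq)\,dt$ with a single kernel $\gamma$ \citep{BJ,CJPS}. By \eqref{eq:cap} again, $\gamma(p,\cdot)$ is a flow experiment except on a set in which the process spends no time. Redefine it to be zero there. This kernel, together with the selected family and passing on $S$, is the required strategy.\hfill$\square$

\section{Proof of Theorem \ref{thm:folk}(c)}\label{app:two}

Identify a belief with a point of $[0,1]$. I use the following result.

\medskip
\noindent\textbf{CKM, Propositions 2 and 3.} \emph{In the two-action problem with two states, fix $p^*<1$ at which $r$ is the unique best reply. For all small $c$ there is an MPE in which the receiver takes $\ell$ below some $p_*$, waits on $(p_*,p^*)$, and takes $r$ on $[p^*,1]$. The belief never exceeds $p^*$ if it starts below, and $p_*\to0$ as $c\to0$.}\footnote{CKM take $k=1$, which amounts to rescaling the sender's payoffs. They verify a Bellman equation that is linear in the experiment, so a continuum of signals adds no profitable deviation.}
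\medskip

Take as \emph{targets} the beliefs $q_a^\delta$ and $0,\delta,1-\delta,1$, each with its unique best reply. Let $\widehat V$ be the concave envelope of the sender's payoffs at the targets. Let $0=s_0<\dots<s_J=1$ be the targets that lie on $\widehat V$, with best replies $b_0,\dots,b_J$. By \eqref{eq:perturb}, $\widehat V(p_0)\ge v(x)-O(\delta)>f\cdot p_0$ for small $\delta$, so $J\ge2$. At each $s_i$ the receiver stops and the sender passes. Play on an interval $(s_i,s_{i+1})$ takes one of three forms.

\emph{Equal actions.} If $b_i=b_{i+1}$, the receiver stops and the sender passes throughout.

\emph{Different actions, interior interval.} The receiver waits. The sender uses the strategy of Lemma \ref{lem:exist} with $Z=\{s_i,s_{i+1}\}$ and $N=\emptyset$. Both states have probability bounded away from $0$ here. So for small $c$ her value is positive, and \eqref{eq:time} gives \eqref{eq:goal}, with $\kappa$ the least margin of a best reply at a target.

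\emph{Different actions, end interval.} By symmetry take $i=0$. Then $v':=v(b_1,s_1)-v(b_0,s_1)>0$. Otherwise $\widehat V\le v(b_0,\cdot)$ everywhere, so the target $\delta$ lies on $\widehat V$, which forces $s_1\le\delta$ and $b_1=b_0$. Subtracting the affine function $v(b_0,\cdot)$ from the sender's payoffs changes neither her incentives nor $\Pi$, except that passing forever becomes weakly worse. On $[0,s_1]$, use CKM's equilibrium with $\ell=b_0$, $r=b_1$, prize $v'$ and $p^*=s_1$.

In this last case we must check the receiver's other actions. The sender can use the stationary split into $0$ and $s_1$, so her expected cost is at most $2c/\lambda$. Since $p_*\to0$, the receiver's value converges uniformly to the chord of $\cU$ between $0$ and $s_1$. A third action can be a best reply only on a compact subset of $(0,s_1)$, where $\cU$ lies strictly below that chord. So for small $c$ the other actions do not tempt him.

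It remains to rule out jumps out of an interval. Subtract from the sender's payoffs the affine function that agrees with $\widehat V$ on that interval. Then all her payoffs are at most $0$, and they equal $0$ at both endpoints. Replace a jump from $p$ to a point $q$ beyond an endpoint $s$ by a jump to $s$, at a rate multiplied by $|q-p|/|s-p|$. Capacity and drift are unchanged, and the game now ends at a higher rate with her best possible payoff. This weakly raises both her payoff and $\Pi$. So (i) holds, and CKM's choices below $p_*$ still satisfy (iii). At every other stopping belief, $V=\widehat V$. There a supporting line of $\widehat V\ge V$ gives $\Pi\le-c$, so passing satisfies (iii).

As $c\to0$, the outcome converges to the split of $p_0$ between the endpoints of its interval. The last paragraph of Section \ref{sec:dyn} now applies.\hfill$\square$

\section{Proof of Theorem \ref{thm:spe}}\label{app:spe}

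\paragraph*{Necessity.}
As in Theorem \ref{thm:nec}, the receiver stops almost surely and takes a best reply. So payoffs have the stated form, with $m$ the sender's expected cost. He can act at once, so $U\ge\cU(p_0)$. She can run the stationary experiment that reveals the state. He then either takes a best reply at $p_0$ or learns the state first, and which of these happens is independent of the state. So $V\ge\min\{\underline v(p_0),f\cdot p_0\}-nc/\lambda$.

\paragraph*{Two punishments.}
Fix a Markov equilibrium in which the receiver acts at once at every belief, and take it to be an MPE if the refinement is required. To \emph{quit} means that he takes the best reply that is worst for the sender, and that play follows this equilibrium if he fails to act. Quitting is an equilibrium, and it gives her $\underline v(p)$.

The second punishment holds her to at most $H(p):=f\cdot p+\eps$, for any given $\eps>0$. The set $W:=\{p:\underline v(p)>H(p)\}$ is open, because $\underline v$ is lower semicontinuous. The players quit as soon as the belief is outside $W$. At $p\in W$ the receiver waits. The sender reveals each state at rate $\lambda/n$, and adds an uninformative signal at rate
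\[
\nu(p):=\frac{c+\eps\lambda/n}{\underline v(p)-H(p)} .
\]
If this signal arrives while she runs the prescribed experiment, the players quit. Otherwise her deviations leave the mode unchanged.

Consider $H(X_t)$ net of her accumulated cost, with $H$ replaced by her actual payoff when the game ends. While she complies, its expected rate of change is
\[
\nu(p)\,[\underline v(p)-H(p)]-\eps\lambda/n-c=0 .
\]
While she deviates, it is a supermartingale, because $H$ is affine and any stop then pays at most $H$. Never stopping pays $0\le H$. So compliance is optimal and yields $H(p)$.

At $p\in W$, let $a$ be the best reply that is worst for her. Since $v(a,p)-f\cdot p>\eps$, the states with $a_\omega\ne a$ have probability at least $\eps/\bar v$. By (A1), learning the state is therefore worth at least some $\kappa'>0$ to the receiver, uniformly on $W$. He is willing to wait once $kc\le\kappa'\lambda/n$.

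\paragraph*{Sufficiency.}
The set in the theorem is convex, and it has a point at which both inequalities in \eqref{eq:IR} are strict. Take full revelation if $\underline v(p_0)<f\cdot p_0$, and otherwise its equal mixture with immediate action. So it suffices to approximate points at which both are strict. Perturbing $x$ as in \eqref{eq:perturb}, we may also assume that it comes from a finite split into beliefs with unique best replies.

In the initial mode the sender runs the stationary experiment for this split. If $m>0$, she slows it down so that its expected duration is $m/c$. The receiver waits, and the players quit when a signal arrives. If she deviates, the players quit when $\underline v(p_0)<f\cdot p_0$, and otherwise they move to the second punishment, with $\eps$ small. Until a signal arrives, continuation payoffs are constant and within $O(c)$ of the target. As \eqref{eq:IR} is strict, neither player deviates. The receiver stops only when the players quit, so the refinement is inherited from the equilibrium fixed above.

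\paragraph*{Immediate action in two-action problems.}
The following extends Theorem 1 of CKM. Let $D_\omega:=u(r,\omega)-u(\ell,\omega)$ and $D(p):=\sum_\omega p_\omega D_\omega$. The receiver acts at once, and takes $r$ if and only if $D(p)\ge0$. The sender passes where $D(p)\ge0$.

Where $D(p)<0$, her value is locally $0$. So (iii) asks her to maximize the rate of jumps into $\{D\ge0\}$, and to pass if $\bar v$ times that rate is at most $c$. Pooling signals saves capacity, so one signal suffices. Write its rates as $\mu+\lambda\varphi_\omega$, with $\mu\ge0$ and $\varphi\in[0,1]^\Omega$. She raises the noise $\mu$ until the posterior has $D=0$. The rate is then
\[
\frac{\lambda}{|D(p)|}\sum_\omega p_\omega\varphi_\omega\,[D_\omega-D(p)],\qquad\text{subject to}\quad\sum_\omega p_\omega\varphi_\omega D_\omega\ge0 .
\]
A solution raises $\varphi_\omega$ to $1$ in decreasing order of $D_\omega$, treating ties alike, until $D_\omega<D(p)$ or the constraint binds. Under this rule $D(p)$ falls between jumps. Also, $\varphi$ is locally Lipschitz in $p$, except at the finitely many moments when $D(p)$ passes some $D_\omega$. So the law of motion is well defined. The belief never enters $\{D>0\}$, and listening is worthless to the receiver.\hfill$\square$

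\paragraph*{Discrete time.}
CKM phrase their conjecture in terms of limits of discrete-time equilibria. The counterexample after Corollary \ref{cor:conj} has $m=0$, and it carries over to their discrete-time model with costs proportional to information. Replace the rates at each belief by per-period probabilities, scaled by a common small factor. Both incentive conditions in the second punishment are unaffected by this scaling. Any one-period deviation is worth at most $H(p)$, because $H$ is affine. Quitting uses their discrete-time no-persuasion equilibrium.

\end{document}
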